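\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\Vbad}{V^{\mathrm{bad}}}
\newcommand{\Vgood}{V^{\mathrm{good}}}
\newcommand{\Ebad}{E^{\mathrm{bad}}}
\newcommand{\oDist}{\mathcal{O}^{Dist}}
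\newcommand{\congest}{\textsf{CONGEST}}
\newcommand{\pram}{\textsf{PRAM}}
\newcommand{\rr}{\textcircled{r}}

\title{A Simple Construction of Deterministic\\ Low-Diameter Decompositions for Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main clustering theorem of Rozho\v{n} \rr{} Elkin \rr{} Grunau \rr{} Haeupler (FOCS 2022). Their theorem deterministically partitions a weighted graph into strong-diameter clusters around prescribed terminals, using polylogarithmically many approximate distance computations.

The original proof separates red terminals from blue ones by a recursion whose every level runs a second recursion, known as blurry ball growing. We replace the two recursions by one loop, which has the same analysis in the deterministic and the randomized case. The theorem also becomes stronger: the number of oracle calls drops from $O(\log^3 n)$ to $O(\log^2 n)$, and the additive error in the cluster radii drops by a factor of $\log n$.
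\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper is about computing low-diameter clusterings of weighted graphs from approximate distances. The task is to split a graph into clusters of small radius while cutting few short edges, or more generally few small balls. With exact distances there are classical solutions. In parallel and distributed models, however, the known near-optimal shortest path algorithms are approximate, and their errors can be far larger than the edges that we want to protect.

Rozho\v{n} \rr{} Elkin \rr{} Grunau \rr{} Haeupler~\cite{REGH22} showed that approximate distances suffice. This holds even if the algorithm must be deterministic, the radius is measured inside each cluster, and the centers must come from a given set of \emph{terminals}. Their algorithms for low-stretch spanning trees and $\ell_1$-embeddings are built on this theorem. We reprove it from the definitions of the oracles.

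\subsection{Main Results}

The following special case shows what the theorem does.

\begin{theorem}[A special case of Corollary~\ref{cor:edges}]
\label{thm:simple}
Let $G$ be a weighted graph in which every node is within distance $R>0$ of a set $Q$ of terminals, and let $0<\eta\le 1$. With $O(\log^2 n)$ aggregations and $(1+\Theta(\eta/\log^2 n))$-approximate distance computations, one can deterministically partition $V(G)$ so that:
\begin{enumerate}
\item every cluster $C$ contains a terminal that is within distance $(1+\eta)R$ of all of $C$ in $G[C]$;
\item the number of edges between different clusters is $O\big(\frac{\log^2 n}{\eta R}\big)\sum_{e\in E(G)}\ell(e)$.
\end{enumerate}
\end{theorem}

The general result is Theorem~\ref{thm:main}. There, terminals have delays, each node $v$ asks that its ball of radius $r(v)$ not be cut, and a parameter $D$ trades the cluster radii against the failed requests. It has the same input, output and computational model as the main theorem of~\cite{REGH22}, and each of its bounds is at least as good:

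\begin{center}
\begin{tabular}{lcc}
\toprule
 & \cite[Theorem 5.1]{REGH22} & Theorem~\ref{thm:main}\\
\midrule
multiplicative error in distances & $(1+\eps)^{O(\log^2 n)}$ & $(1+\eps)^{O(\log^2 n)}$\\
additive error in distances & $O(\log^2 n)\,D$ & $O(\log n)\,D$\\
failure rate for radius $r$ & $O(\log n)\,r/D$ & $O(\log n)\,r/D$\\
number of steps & $O(\log^3 n)$ & $O(\log^2 n)$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Previous Work and Barriers}

\paragraph{Randomized Clusterings of Weighted Graphs}
Miller, Peng and Xu~\cite{MPX13} cluster a graph by one exact shortest path computation with random head starts. To cope with approximate distances, Becker, Emek and Lenzen~\cite{BEL20} introduced \emph{blurry ball growing}, which enlarges a set by random amounts on smaller and smaller scales. Their clusters have small weak diameter. Dou et al.~\cite{DGHSW25} use the same tool to get strong diameter with the optimal loss of $O(\log n)$. Another approach is to turn approximate distances into exact distances of a slightly perturbed graph~\cite{RHMGZ23}. The clusterings obtained in these ways depend on random head starts.

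\paragraph{Deterministic Clusterings}
Rozho\v{n} and Ghaffari~\cite{RG20} separate clusters by going through the bits of their identifiers one at a time. For unweighted graphs there is a simple strong-diameter version of their algorithm~\cite{RHG23}, as well as a derandomization of head starts~\cite{GGHIR23}. Both work with exact distances. For weighted graphs and approximate distances, the only earlier proof of the deterministic theorem that we know of is the one in~\cite{REGH22}.

That proof uses each bit to label the terminals red or blue, and then divides the graph between the two colors. It first colors the nodes by an approximate shortest path forest and enlarges one color by blurry ball growing. The barrier is that the enlarged set may cut nodes of the other color off from their terminals. The proof therefore recurses on the rest of the graph, with artificial terminals and new delays, and afterwards glues the solutions together. The recursion has $O(\log n)$ levels, and each level runs blurry ball growing through all $O(\log n)$ scales.

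\subsection{Our Techniques and Contributions}

We go through the scales only once per bit. We maintain a growing set of \emph{frozen} nodes, whose colors are final, and we keep a gap between the frozen red nodes and the frozen blue nodes. Each iteration extends their colors to the whole graph and freezes one color class. This uses up about half of the gap. What remains of the gap protects small balls, so no separate blurring procedure is needed. The graph, the terminals and the delays stay the same throughout the loop.

Several ingredients come from earlier work. The reduction to two colors is that of~\cite{REGH22}, following~\cite{RG20}. Fixing one color class, chosen by a coin or by weight, is the step taken in~\cite[Lemma 5.3]{REGH22}. Shrinking scales are due to~\cite{BEL20}. Making one binary choice per scale, and observing that a ball meets the boundary of such a choice only once, are ideas from~\cite[Section 4]{REGH22}. Moving a node together with its subtree is used in~\cite{RHG23}. The repeated halving of a gap resembles the usual proof of Urysohn's lemma, and the stakes in our analysis form a pessimistic estimator~\cite{Rag88}. Our contribution is the gap invariant (Claim~\ref{cl:gap}) and the loop built on it, in which a single choice both fixes a color class and blurs the boundary.

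\subsection{Roadmap}

Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:main} contains the whole proof, followed by the version for edges.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic Notation}
The input graph $G$ is undirected and has $n\ge2$ nodes with distinct identifiers of $b=O(\log n)$ bits. Logarithms are binary. Each edge $e$ has a length $\ell(e)\ge 0$. For a subgraph $H\subseteq G$ we write $d_H$ for its distance function and $B_H(v,r)=\{u: d_H(v,u)\le r\}$. In a rooted forest $F$, the root above $v$ is $\rt_F(v)$, and the \emph{depth} $d_F(v)$ is the length of the path in $F$ between the two.

\paragraph{Weight, Radius and Delay Functions}
A node $v$ may have a weight $\mu(v)$ and a preferred radius $r(v)$. The weight of a set is the sum of the weights of its elements. If the nodes of a set $Q$ have delays $\del(q)\ge0$, we put
\[
d_{H,\del}(Q,v)=\min_{q\in Q}\big(\del(q)+d_H(q,v)\big).
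\]
As in the proofs of~\cite{REGH22}, all numbers in the input are at most $\poly(n)$, and lengths, weights and preferred radii are nonnegative integers. Zero lengths and zero radii are allowed.

\subsection{Computational Model}

We use the model of~\cite{REGH22}. One \emph{step} consists of a \congest{} round, in which neighbors exchange $O(\log n)$-bit messages, and at most one call to one of the oracles below. We list only the guarantees that we need.

\begin{definition}[Approximate Distance Oracle]
The oracle $\oDist_{\eps,\Delta}$ has precision parameter $\eps\ge0$ and distance parameter $\Delta>0$. It receives $H\subseteq G$, a set $S\subseteq V(H)$, and delays on $S$, which are zero if omitted. It returns a forest $F\subseteq H$ with all roots in $S$ such that:
\begin{enumerate}
\item $F$ contains every node $v$ with $d_{H,\del}(S,v)\le\Delta$;
\item every node $v$ of $F$ satisfies $\del(\rt_F(v))+d_F(v)\le(1+\eps)\min\{d_{H,\del}(S,v),\Delta\}$.
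\end{enumerate}
If $S$ is empty, so is $F$.
\end{definition}

\begin{definition}[Aggregation Oracles]
Let each node hold a nonnegative $O(\log n)$-bit integer. \emph{Global aggregation} tells all nodes the total. \emph{Forest aggregation} with distance parameter $\Delta$ receives a rooted forest in $G$ of depth at most $\Delta$ and tells each of its nodes the sum over its ancestors.
\end{definition}

With one forest aggregation, every node can learn its depth, or a value held by its root. With one global aggregation, the nodes can flip a common fair coin, namely the parity of a sum of private random bits.

\section{A General Clustering Result}
\label{sec:main}

We explain the idea in Section~\ref{sec:intuition}. Section~\ref{sec:mainproof} states the theorem and reduces it to a lemma about two colors, which is proved in Section~\ref{sec:split}.

\subsection{Intuition and Proof Sketch}
\label{sec:intuition}

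Suppose that the terminals are labeled red and blue. We want to color all nodes so that each has a short monochromatic path to a terminal of its color, and so that few small balls contain both colors. Fix an approximate shortest path forest $F$ grown from the terminals.

Assume that some nodes are already frozen, and that frozen nodes of different colors are more than $\delta$ apart. Initially nothing is frozen and $\delta=D$. A node within distance about $\delta/2$ of the frozen set is close to only one of the two colors, and it takes that color. Every other node copies the color of its parent in $F$, or uses its label if it is a root. Now flip a coin and freeze all nodes of the winning color. The losing frozen nodes are surrounded by their own color up to distance about $\delta/2$. So we are back in the same situation with about half the gap. The detours made by the paths are proportional to the gaps, which sum to $O(D)$.

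Consider a ball of radius $r$ during the roughly $\log(D/r)$ iterations in which the gap is much larger than $r$. If the ball contains both colors, then one of its nodes freezes whichever color wins, and that node gives its color to the whole ball in the remaining ones of these iterations. Hence the ball is monochromatic in all of them but at most one. Each time it is monochromatic, it freezes as a whole with probability $1/2$. It misses all these chances with probability $O(r/D)$.

To remove the randomness, we let each monochromatic ball bet double or nothing on its color, starting from a stake of $r$. A ball that misses all its chances ends with a stake of $\Omega(D)$. If the color with the larger total stake always wins, then the sum of all stakes never increases, so there are few such balls.

\subsection{Main Proof}
\label{sec:mainproof}

\begin{theorem}
\label{thm:main}
Let $G$ be a weighted graph, and suppose that we are given:
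\begin{enumerate}
\item a subgraph $H\subseteq G$ whose nodes have preferred radii $r(v)$ and, in the deterministic version, weights $\mu(v)$;
\item terminals $Q\subseteq V(H)$ with delays, and a number $R$ with $d_{H,\del}(Q,v)\le R$ for all $v\in V(H)$;
\item parameters $D>0$ and $\eps\in[0,1/\log^2 n]$.
\end{enumerate}
Then in $O(\log^2 n)$ steps one can compute a partition $\fC$ of $V(H)$, a set $Q'\subseteq Q$, and a split $V(H)=\Vgood\sqcup\Vbad$ with the following properties.
\begin{enumerate}
\item Every cluster $C\in\fC$ meets $Q'$ in exactly one node $q_C$.
\item If $v\in C\in\fC$, then $d_{H[C],\del}(q_C,v)\le(1+\eps)^{O(\log^2 n)}d_{H,\del}(Q,v)+O(\log n)D$.
\item If $v\in\Vgood$, then $B_H(v,r(v))$ lies inside one cluster.
\item In the deterministic version, $\mu(\Vbad)=O(\log n)\sum_{v\in V(H)}\mu(v)r(v)/D$.\\
In the randomized version, $\Pr[v\in\Vbad]=O(\log n)\,r(v)/D$ for each $v\in V(H)$.
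\end{enumerate}
All oracle calls have precision $\eps$ and distance parameter at most $(1+\eps)^{O(\log^2 n)}R+O(\log n)D$.
\end{theorem}

From now on, $t=O(\log n)$ is the least integer with $2^t>\max\{n,D\}$, and $\gamma=(1+\eps)^{2t+1}$.

\begin{lemma}[Red--Blue Split]
\label{lem:split}
Take an input of Theorem~\ref{thm:main} in which each terminal also has a label, red or blue. In $O(\log n)$ steps one can compute a red--blue coloring of $V(H)$ and a set $\Vbad\subseteq V(H)$ such that:
\begin{enumerate}
\item Ruling Property: For each node $v$ there is a terminal $q$ and a $q$--$v$ path $P$ in $H$ such that the color of every node of $P$ is the label of $q$, and $\del(q)+\ell(P)\le\gamma\,(d_{H,\del}(Q,v)+4D)$.
\item Good Property: If $v\notin\Vbad$, then $B_H(v,r(v))$ is monochromatic.
\item Bad Property: In the deterministic version, $\mu(\Vbad)=O(\sum_v\mu(v)r(v)/D)$. In the randomized version, $\Pr[v\in\Vbad]=O(r(v)/D)$ for each $v$.
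\end{enumerate}
All oracle calls have precision $\eps$ and distance parameter at most $(1+\eps)(R+D)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $H_0=H$ and $Q_0=Q$. In phase $i=1,\dots,b$, label the terminals of $Q_{i-1}$ by the $i$-th bit of their identifiers, and apply Lemma~\ref{lem:split} to $H_{i-1}$ and $Q_{i-1}$. Obtain $H_i$ from $H_{i-1}$ by deleting the edges whose endpoints got different colors. Let $Q_i$ consist of the terminals of $Q_{i-1}$ whose color equals their label. In the end, $\fC$ consists of the components of $H_b$, we set $Q'=Q_b$, and a node is bad if it was bad in some phase.

The paths in the ruling property of phase $i$ start in $Q_i$ and survive in $H_i$. By induction,
\begin{equation}
\label{eq:phases}
d_{H_i,\del}(Q_i,v)\le\gamma^i\big(d_{H,\del}(Q,v)+4iD\big)\qquad\text{for all }v\in V(H).
\end{equation}
Thus phase $i+1$ can be run with $\gamma^i(R+4iD)$ in place of $R$. Since $\gamma^b=(1+\eps)^{O(\log^2 n)}=O(1)$, the distance parameters are as claimed, and the $b$ phases take $O(\log^2 n)$ steps.

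By \eqref{eq:phases}, each component of $H_b$ contains a terminal of $Q_b$. Two such terminals in one component had equal colors, and hence equal labels, in every phase. They therefore have the same identifier. This proves property~1, and property~2 now follows from \eqref{eq:phases} with $i=b$. Each node can learn its terminal by one more distance computation, from $Q_b$ in $H_b$, and a forest aggregation.

Let $v$ be good and let $B=B_H(v,r(v))$. Shortest paths from $v$ to the nodes of $B$ stay in $B$. So if $H[B]\subseteq H_{i-1}$, then $B=B_{H_{i-1}}(v,r(v))$. This ball is monochromatic in phase $i$, and hence $H[B]\subseteq H_i$. By induction $H[B]\subseteq H_b$, which gives property~3. Property~4 is the sum of the bad property over the $b$ phases.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}
\label{sec:split}

All distances and balls in this subsection are in $H$. For $j\ge0$ let
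\[
\delta_j=D/(2+\eps)^j .
\]
Iteration $j$ of Algorithm~\ref{alg:split} computes a coloring $\chi_j$ of all nodes and a set $S_j$ of \emph{frozen} nodes. Each node also holds a \emph{stake} $x(v)$.

\begin{algorithm}[ht]
\caption{Red--Blue Split}
\label{alg:split}
\begin{algorithmic}[1]
\State $F\gets\oDist_{\eps,R+D}(H,Q,\del)$ \Comment{$F$ spans $H$}
\State $S_0\gets\emptyset$, and $x(v)\gets r(v)$ for every node $v$
\For{$j=1,\dots,2t$}
  \State $T_j\gets\oDist_{\eps,\delta_j}(H,S_{j-1})$
  \State compute the coloring $\chi_j$ from $F$ and $T_j$
  \State choose the winning color
  \State $S_j\gets S_{j-1}\cup\{v:\chi_j(v)\text{ is the winning color}\}$
  \If{$j\le t$}
    \State each clear node $v$ sets $x(v)\gets0$ if its color won, and $x(v)\gets2x(v)$ otherwise
  \EndIf
\EndFor
\State \textbf{return} $\chi_{2t}$ and $\Vbad=\{v:x(v)>0\}$
\end{algorithmic}
\end{algorithm}

\paragraph{The coloring}
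Let the nodes of $T_j$ use their parent pointers from $T_j$, and let all other nodes use their pointers from $F$. This defines a rooted forest $F_j$: the pointers lead along $F$ until they enter $T_j$, if they ever do, and from there along $T_j$. A root $u$ of $F_j$ is either a root of $T_j$, and hence in $S_{j-1}$, or a terminal outside $T_j$. The coloring $\chi_j$ gives the whole tree of $u$ the color $\chi_{j-1}(u)$ in the first case, and the label of $u$ in the second.

\paragraph{Clear nodes}
Call $\oDist_{\eps,D}$ once from the red nodes of $\chi_j$ and once from the blue nodes. A node $v$ is \emph{clear} in iteration $j$ if $r(v)\le D$ and $v$ does not appear at depth at most $2r(v)$ in the forest grown from the color opposite to its own. Since $\eps\le1$, the oracle guarantees give the following.
\begin{enumerate}[label=(C\arabic*)]
\item If $v$ is clear, then $B(v,r(v))$ is monochromatic under $\chi_j$.
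\item If $r(v)\le D$ and $B(v,2r(v))$ is monochromatic under $\chi_j$, then $v$ is clear.
\end{enumerate}

\paragraph{The winning color}
For $j\le t$, the randomized version flips a fair coin, and the deterministic version picks the color whose clear nodes have the larger sum of $\mu(v)x(v)$. For $j>t$, both versions pick the color that is more common outside $S_{j-1}$. Ties are broken arbitrarily. Each of the last $t$ iterations at least halves the number of unfrozen nodes. As $2^t>n$, we end with $S_{2t}=V(H)$.

An iteration takes at most three distance computations and $O(1)$ aggregations, and the stakes stay at most $2^tr(v)\le\poly(n)$. All forests have depth at most $(1+\eps)(R+D)$. This gives the stated complexity. We now verify the three properties, starting from the invariant on which they all depend.

\begin{claim}[Gap Invariant]
\label{cl:gap}
Let $1\le j\le 2t$ and $d(u,w)\le\delta_j$.
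\begin{enumerate}[(a)]
\item If $u\in S_{j-1}$, then $\chi_j(w)=\chi_{j-1}(u)$. In particular, a frozen node never changes its color.
\item If $u,w\in S_j$, then $\chi_j(u)=\chi_j(w)$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $j$. Part (a) is vacuous for $j=1$. For $j>1$, the node $w$ lies in $T_j$, and its root $u'\in S_{j-1}$ satisfies
\[
d(u,u')\le\delta_j+(1+\eps)\delta_j=\delta_{j-1}.
\]
So $\chi_j(w)=\chi_{j-1}(u')=\chi_{j-1}(u)$ by (b) for $j-1$.

For (b), if one of the two nodes is in $S_{j-1}$, then by (a) both receive its color. Otherwise both froze in iteration $j$, so both have the winning color.
\end{proof}

\begin{claim}
\label{cl:ruling}
The ruling property holds.
\end{claim}

\begin{proof}
Let $h(v)=\del(\rt_F(v))+d_F(v)$. Then $d_{H,\del}(Q,v)\le h(v)\le(1+\eps)d_{H,\del}(Q,v)$, so by the triangle inequality
\begin{equation}
\label{eq:h}
h(u)\le(1+\eps)\big(h(w)+d(u,w)\big)\qquad\text{for all }u,w.
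\end{equation}
A \emph{route} to $v$ is a walk from a terminal $q$ to $v$ whose nodes are all frozen and colored with the label of $q$. Its \emph{cost} is $\del(q)$ plus its length. By Claim~\ref{cl:gap}(a), a route remains a route in later iterations. Put $s_j=2(\delta_0+\dots+\delta_{j-1})\le4D$. We show by induction that after iteration $j$, every $v\in S_j$ has a route of cost at most
\[
(1+\eps)^j\big(h(v)+s_j\big).
\]
The claim then follows by taking $j=2t$ and shortening the walk to a path.

The bound grows with $j$, so let $v\in S_j\setminus S_{j-1}$. Let $P$ be the path in $F_j$ from $v$ to its root $u$. All nodes of $P$ have the color of $v$, which won, so they are all frozen. If $P$ avoids $T_j$, then it is a route of cost $h(v)$.

Otherwise $u\in S_{j-1}$. Let $w$ be the first node of $P$ in $T_j$. The part of $P$ from $v$ to $w$ follows $F$ and has length $h(v)-h(w)\ge0$. The part from $w$ to $u$ follows $T_j$ and has length at most $(1+\eps)\delta_j\le\delta_{j-1}$. Extend the route to $u$ by $P$. By the induction hypothesis and \eqref{eq:h}, the resulting route to $v$ costs at most
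\begin{align*}
&(1+\eps)^{j-1}\big(h(u)+s_{j-1}\big)+\delta_{j-1}+h(v)-h(w)\\
&\qquad\le(1+\eps)^{j}\big(h(w)+\delta_{j-1}+s_{j-1}\big)+\delta_{j-1}+h(v)-h(w)\\
&\qquad\le(1+\eps)^j\big(h(v)+s_j\big).\qedhere
\end{align*}
\end{proof}

\begin{claim}
\label{cl:good}
The good property holds.
\end{claim}

\begin{proof}
Let $v$ end with $x(v)=0$. If $r(v)=0$, apply Claim~\ref{cl:gap}(b) to $S_{2t}=V(H)$. Otherwise, in some iteration $v$ was clear and its color won. By (C1), all of $B(v,r(v))$ was then frozen with that color.
\end{proof}

\begin{claim}
\label{cl:bad}
The bad property holds.
\end{claim}

\begin{proof}
We first show that every $v\in\Vbad$ ends with $x(v)=\Omega(D)$. Write $r=r(v)$, and note that $r\ge1$. Let $k\ge0$ be the number of indices $j\ge1$ with $\delta_j\ge4r$. Then $\delta_{k+1}<4r$, and $k<t$ because $\delta_t<1$.

Any two nodes of $X=B(v,2r)$ are within distance $4r$. If $X$ contains both colors in iteration $i$, then it contains the winning color, so it meets $S_i$. By Claim~\ref{cl:gap}(a), it is then monochromatic in every iteration $j$ with $i<j\le k$. Hence $X$ contains both colors in at most one of the first $k$ iterations. If $k\ge1$, then $r\le D$, so (C2) shows that $v$ is clear in at least $k-1$ of them. Since $v$ is bad, its stake doubled each time and never decreased. Thus, also when $k=0$, it ends with
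\[
x(v)\ \ge\ 2^{k-1}r\ >\ \frac{2^{k-1}\delta_{k+1}}{4}\ =\ \frac{D}{16\,(1+\eps/2)^{k+1}}\ =\ \Omega(D),
\]
where the last step uses $\eps(k+1)\le\eps t=O(1)$.

In the deterministic version, an iteration $j\le t$ increases $\sum_v\mu(v)x(v)$ by the contribution of the clear nodes that lose, and decreases it by the contribution of the clear nodes that win. By the choice of the winner, the sum never exceeds its initial value $\sum_v\mu(v)r(v)$. Hence $\mu(\Vbad)=O(\sum_v\mu(v)r(v)/D)$.

In the randomized version, the colors and the clear nodes are determined before the coin is flipped. So every iteration preserves $\mathbb{E}[x(v)]=r(v)$, and Markov's inequality gives $\Pr[v\in\Vbad]=O(r(v)/D)$.
\end{proof}

This completes the proofs of Lemma~\ref{lem:split} and Theorem~\ref{thm:main}.

\subsection{Corollaries}
\label{sec:corollaries}

The low-stretch spanning tree construction of~\cite{REGH22} uses the following version for edges. It appears there as Corollary~5.6, with $\log^3 n$ in the number of steps and in the bound on the cut.

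\begin{corollary}
\label{cor:edges}
Let $H$, $Q$, $\del$ and $R>0$ be as in Theorem~\ref{thm:main}, let the edges of $H$ have weights $\mu(e)$, and let $0<\eta\le1$. In $O(\log^2 n)$ steps, with precision $\Theta(\eta/\log^2 n)$ and distance parameter at most $2R$, one can compute a partition $\fC$ of $V(H)$ and a set $Q'\subseteq Q$ such that:
\begin{enumerate}
\item Every cluster $C$ meets $Q'$ in exactly one node $q_C$.
\item If $v\in C\in\fC$, then $d_{H[C],\del}(q_C,v)\le d_{H,\del}(Q,v)+\eta R$.
\item Let $\Ebad$ be the set of edges of $H$ between different clusters. In the deterministic version, $\mu(\Ebad)=O\big(\frac{\log^2 n}{\eta R}\big)\sum_{e\in E(H)}\mu(e)\ell(e)$. In the randomized version, $\Pr[e\in\Ebad]=O\big(\frac{\log^2 n}{\eta R}\big)\ell(e)$ for each edge $e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Run the same algorithm with $D=c\eta R/\log n$ and $\eps=c\eta/\log^2 n$ for a small constant $c>0$, but give the stakes to the edges. In each phase, every remaining edge $e$ starts with $x(e)=\ell(e)$, and it is clear whenever its endpoints have the same color.

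Claims~\ref{cl:gap} and~\ref{cl:ruling} do not depend on how the first $t$ winners are chosen, so property~1 and \eqref{eq:phases} hold as before. Since $\gamma^b=1+O(c\eta)$ and $4bD=O(c\eta R)$, we get property~2 and the bound on the distance parameter.

The proofs of Claims~\ref{cl:good} and~\ref{cl:bad} apply with $\ell(e)$ in place of $r(v)$ and the pair of endpoints of $e$ in place of both balls: this pair satisfies (C1) and (C2), and its two nodes are within distance $\ell(e)$. So one phase deletes edges of total weight $O(\sum_e\mu(e)\ell(e)/D)$ in the deterministic version, and deletes $e$ with probability $O(\ell(e)/D)$ in the randomized version. Every edge of $\Ebad$ was deleted in one of the $b$ phases, which gives property~3.
\end{proof}

Theorem~\ref{thm:simple} is the case of $H=G$, zero delays and unit weights.

Finally, step counts turn into running times as they do in~\cite[Theorem 2.4]{REGH22}. For precision $1/\poly(\log n)$, the algorithms of~\cite{RGHZL22} implement a step deterministically with $\tO(|E(G)|+n)$ work and $\poly(\log n)$ depth in \pram, and in $\tO(\sqrt n+\mathrm{HopDiam}(G))$ rounds in \congest. Here $\mathrm{HopDiam}(G)$ is the unweighted diameter and $\tO$ hides factors of $\poly(\log n)$. The same bounds therefore hold for Theorem~\ref{thm:main} when $\eps\ge1/\poly(\log n)$, and for Corollary~\ref{cor:edges} when $\eta\ge1/\poly(\log n)$.

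\begin{thebibliography}{RHMGZ23}

\bibitem[BEL20]{BEL20}
R.~Becker, Y.~Emek, and C.~Lenzen.
Low diameter graph decompositions by approximate distance computation.
In \emph{ITCS}, 2020. arXiv:1909.09002.

\bibitem[DGHSW25]{DGHSW25}
J.~Dou, T.~G\"otte, H.~Hillebrandt, C.~Scheideler, and J.~Werthmann.
Distributed and parallel low-diameter decompositions for arbitrary and restricted graphs.
In \emph{ITCS}, 2025. arXiv:2411.19859.

\bibitem[GGHIR23]{GGHIR23}
M.~Ghaffari, C.~Grunau, B.~Haeupler, S.~Ilchi, and V.~Rozho\v{n}.
Improved distributed network decomposition, hitting sets, and spanners, via derandomization.
In \emph{SODA}, 2023. arXiv:2209.11669.

\bibitem[MPX13]{MPX13}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, pages 196--203, 2013.

\bibitem[Rag88]{Rag88}
P.~Raghavan.
Probabilistic construction of deterministic algorithms: Approximating packing integer programs.
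\emph{Journal of Computer and System Sciences}, 37(2):130--143, 1988.

\bibitem[REGH22]{REGH22}
V.~Rozho\v{n} \rr{} M.~Elkin \rr{} C.~Grunau \rr{} B.~Haeupler.
Deterministic low-diameter decompositions for weighted graphs and distributed and parallel applications.
In \emph{FOCS}, pages 1114--1121, 2022. Statement numbers refer to the full version, arXiv:2204.08254.

\bibitem[RG20]{RG20}
V.~Rozho\v{n} and M.~Ghaffari.
Polylogarithmic-time deterministic network decomposition and distributed derandomization.
In \emph{STOC}, 2020. arXiv:1907.10937.

\bibitem[RGHZL22]{RGHZL22}
V.~Rozho\v{n} \rr{} C.~Grunau \rr{} B.~Haeupler \rr{} G.~Zuzic \rr{} J.~Li.
Undirected $(1+\eps)$-shortest paths via minor-aggregates: Near-optimal deterministic parallel and distributed algorithms.
In \emph{STOC}, 2022.

\bibitem[RHG23]{RHG23}
V.~Rozho\v{n} \rr{} B.~Haeupler \rr{} C.~Grunau.
A simple deterministic distributed low-diameter clustering.
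In \emph{SOSA}, 2023. arXiv:2210.11784.

\bibitem[RHMGZ23]{RHMGZ23}
V.~Rozho\v{n} \rr{} B.~Haeupler \rr{} A.~Martinsson \rr{} C.~Grunau \rr{} G.~Zuzic.
Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances.
In \emph{STOC}, 2023. arXiv:2210.16351.

\end{thebibliography}

\end{document}
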